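\documentclass[letterpaper,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bbR}{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Altu\u{g}--Wagner Conditions for Source and Channel Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Altu\u{g} and Wagner gave sufficient conditions and necessary conditions for a general source to simulate another general source, or a general channel, with vanishing variational distance. All four of their conditions are derived here, for arbitrary countable alphabets, from two one-shot inequalities. The first confines the errors of the inverse-transform mapping to an exceptional set and a short initial segment of each target interval. The second is a pointwise inequality summed over the heavy output symbols. Each takes a few lines to prove, and neither uses truncation, the L\'evy distance or any earlier result on simulation.
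\end{abstract}

\section{Introduction}
\label{sec:intro}

A simulator must turn the randomness it has into the randomness it needs. The study of this task goes back to von Neumann \cite{vonneumann} and Elias \cite{elias}, who extracted fair bits from biased ones, and to Knuth and Yao \cite{knuthyao}, who generated a prescribed distribution from fair bits.

We consider two forms of the task. In \emph{source simulation}, a deterministic function of a \emph{coin} source must be close in distribution to a \emph{target} source. In \emph{channel simulation}, the function also sees the input of a channel, and it must nearly reproduce the joint distribution of the input and the output. Neither stationarity nor ergodicity is assumed.

Problems of this generality are treated by the information spectrum method of Han and Verd\'u \cite{hanverdu}, \cite{han}. The case of a uniform target was settled by Vembu and Verd\'u \cite{vembu}, and that of a uniform coin by Steinberg and Verd\'u \cite{sv94}, \cite{sv96}. For two general sources on finite alphabets, Nagaoka and Miyake \cite{nm} gave conditions that involve an optimization over couplings. Altu\u{g} and Wagner \cite{aw} gave explicit conditions in terms of the quantiles of the two entropy spectra. Their conditions hold on countable alphabets and cover channels as well as sources.

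The only proof of these conditions that we know is the original one.\footnote{Numbering and comparisons refer to the arXiv version of \cite{aw}. We have not consulted the journal version, and we quote \cite{nm} as it is stated in \cite{aw}.} Its direct part truncates both alphabets, sorts the target symbols by how their intervals meet the coin intervals, and uses three lemmas and a case analysis at the truncation point. Its converse uses four lemmas, one of which imports a theorem on the L\'evy distance from \cite{han}.

The contributions of this paper are as follows.
\begin{itemize}
\item We prove the direct part in one paragraph. The mapping is that of \cite{aw} without the truncation, and the analysis is different. It improves the one-shot bound $9e^{-\gamma}+10\mu(\cE)$ of \cite[Proposition~III.1]{aw} to $2e^{-\gamma}+2\mu(\cE)$, in the notation of Proposition~\ref{prop:upper} below.
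\item We replace the four lemmas of the converse by one explicit lower bound on the error of an arbitrary mapping.
\item Both bounds are non-asymptotic, so both channel conditions follow by averaging over the input.
\end{itemize}

Section~\ref{sec:defs} gives the definitions, the four conditions and two examples. Section~\ref{sec:source} proves the conditions for sources and compares the argument with earlier work. Section~\ref{sec:channel} proves the conditions for channels, and Section~\ref{sec:conclusion} concludes.

\section{Notation, Definitions, Statement of the Results and Examples}
\label{sec:defs}

\subsection{Notation}

Alphabets are finite or countably infinite, and logarithms are natural. We write $\mu$ for Lebesgue measure, $\mathbf{1}_B$ for the indicator of a set $B$, and $a^+=\max\{a,0\}$. The variational distance between two pmfs is
\begin{equation}
d(Q,R)=\sum_y|Q(y)-R(y)|=2\sum_y\bigl(R(y)-Q(y)\bigr)^+ .
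\label{eq:d}
\end{equation}
For random variables, $d(V,V')$ is the distance between their pmfs. If they are jointly distributed, then summing $(P_V(v)-P_{V'}(v))^+\le\Pr\{V=v,\,V'\ne v\}$ over $v$ gives the coupling inequality
\begin{equation}
d(V,V')\le 2\Pr\{V\ne V'\}.
\label{eq:coupling}
\end{equation}

\subsection{Definitions and Statement of the Results}

A \emph{general source} is any sequence $\bX=\{X_n\}_{n\ge1}$ of random variables. A \emph{general channel} is any sequence $\bW=\{W_n(\cdot|\cdot)\}_{n\ge1}$ of conditional pmfs. The alphabets may depend on $n$.

\begin{definition}
The source $\bX$ is an \emph{approximating source} for $\bY$ if $d(Y_n,\phi_n(X_n))\to0$ for some deterministic mappings $\phi_n$.
\end{definition}

\begin{definition}
Let $X_n$ and $Z_n$ have an arbitrary given joint distribution, and let $Y_n$ be the output of $W_n$ with input $X_n$. The source $\bZ$ is an \emph{approximating source for $\bW$ given $\bX$} if
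$d\bigl((X_n,Y_n),(X_n,\varphi_n(X_n,Z_n))\bigr)\to0$ for some deterministic mappings $\varphi_n$.
\end{definition}

\begin{definition}
List the support of a pmf $P$ as $z_1,z_2,\ldots$ with $P(z_1)\ge P(z_2)\ge\cdots$, and put $\delta_k=\sum_{i\le k}P(z_i)$, $\delta_0=0$. The \emph{interval of $z_k$} is $[\delta_{k-1},\delta_k)$. These intervals partition $[0,1)$. For $\delta$ in the interval of $z_k$, define
\[
c_P(\delta)=\log\frac1{P(z_k)} .
\]
\end{definition}

For such a $\delta$, only $z_1,\ldots,z_{k-1}$ can have mass greater than $P(z_k)$, and all of $z_1,\ldots,z_k$ have mass at least $P(z_k)$. Hence
\begin{equation}
P\bigl\{z:P(z)>e^{-c_P(\delta)}\bigr\}\;\le\;\delta\;\le\;P\bigl\{z:P(z)\ge e^{-c_P(\delta)}\bigr\}.
\label{eq:quantile}
\end{equation}

As in \cite{aw}, we write $c_n^x(\delta)$, $c_n^y(\delta)$, $c_n^{z|x}(\delta,x)$ and $c_n^w(\delta,x)$ for $c_P(\delta)$ when $P$ is $P_{X_n}$, $P_{Y_n}$, $P_{Z_n|X_n}(\cdot|x)$ and $W_n(\cdot|x)$, respectively. The main results of \cite{aw} are the following.

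\begin{enumerate}
\item \textbf{Source approximation.}

\underline{Sufficient condition}: $\bX$ is an approximating source for $\bY$ if, for every $\gamma\in\bbR$,
\begin{equation}
\lim_{n\to\infty}\mu\{\delta\in[0,1):c_n^x(\delta)-c_n^y(\delta)<\gamma\}=0.
\label{eq:S1}
\end{equation}
\underline{Necessary condition}: $\bX$ is an approximating source for $\bY$ only if
\begin{equation}
\inf_{0<\epsilon<1}\ \liminf_{n\to\infty}\ \inf_{0\le\delta<1-\epsilon}\{c_n^x(\delta+\epsilon)-c_n^y(\delta)\}\ge0.
\label{eq:S2}
\end{equation}

\item \textbf{Channel approximation.}

\underline{Sufficient condition}: $\bZ$ is an approximating source for $\bW$ given $\bX$ if, for every $\gamma\in\bbR$,
\begin{equation}
\lim_{n\to\infty}\E\bigl[\mu\{\delta\in[0,1):c_n^{z|x}(\delta,X_n)-c_n^w(\delta,X_n)<\gamma\}\bigr]=0.
\label{eq:C1}
\end{equation}
\underline{Necessary condition}: $\bZ$ is an approximating source for $\bW$ given $\bX$ only if, for all $\epsilon\in(0,1)$ and $\gamma>0$,
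\begin{equation}
\lim_{n\to\infty}\E\bigl[\mu\{\delta\in[0,1-\epsilon):c_n^{z|x}(\delta+\epsilon,X_n)-c_n^w(\delta,X_n)<-\gamma\}\bigr]=0.
\label{eq:C2}
\end{equation}
\end{enumerate}

\subsection{Examples}

Two examples indicate how tight the bounds of Section~\ref{sec:source} are. They are not used in the proofs.

\textbf{Example 1:} Let the coin $P$ be uniform on $2k+1$ symbols, $k\ge1$, and let the target $Q$ be a fair bit. Then $c_P-c_Q$ is the constant $\gamma=\log(k+\frac12)$, and the least possible distance is $1/(2k+1)=e^{-\gamma}/2$. So the term $2e^{-\gamma}$ in Proposition~\ref{prop:upper} has the right order.

\textbf{Example 2:} Let $P$ be a point mass and let $Q$ be uniform on $M$ symbols. Then $c_P=0$ and $c_Q=\log M$, and the least possible distance is $2(1-1/M)$. The bound of Proposition~\ref{prop:lower} tends to exactly this value as $\epsilon\to1$. Letting $M$ and $\gamma$ grow shows that the coefficient of $\mu(\cE)$ in Proposition~\ref{prop:upper} cannot be reduced.

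\section{Source Simulation}
\label{sec:source}

In the two propositions of this section, $X$ is a coin with pmf $P$, and $Y$ is a target with pmf $Q$.

\subsection{Source Simulation: Sufficient Condition}

Let $I_x$ be the interval of $x$ under $P$, and let $J_y$ be the interval of $y$ under $Q$. Define $\phi(x)$ to be the symbol $y$ for which $J_y$ contains the left endpoint of $I_x$. Symbols of probability zero are mapped arbitrarily.

\begin{proposition}
\label{prop:upper}
For every $\gamma>0$, this mapping satisfies
\[
d(Y,\phi(X))\le 2e^{-\gamma}+2\mu(\cE),
\qquad\text{where }\ \cE=\{\delta\in[0,1):c_P(\delta)-c_Q(\delta)<\gamma\}.
\]
\end{proposition}

\begin{IEEEproof}
Take $U$ uniform on $[0,1)$, and realize $X$ and $Y$ by $U\in I_X\cap J_Y$. Let $a_y$ be the left endpoint of $J_y$. If $\phi(X)\ne Y$, then $I_X$ begins to the left of $a_Y$. Since $I_X$ also contains $U$, we get $U-a_Y<P(X)$. If moreover $U\notin\cE$, then $P(X)\le e^{-\gamma}Q(Y)$. Therefore
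\[
\phi(X)\ne Y\quad\Longrightarrow\quad U\in\cE\cup\bigcup_y\bigl[a_y,\ a_y+e^{-\gamma}Q(y)\bigr).
\]
The set on the right has measure at most $\mu(\cE)+e^{-\gamma}$. Now apply \eqref{eq:coupling}.
\end{IEEEproof}

\begin{theorem}
If \eqref{eq:S1} holds for every $\gamma$, then $\bX$ is an approximating source for $\bY$.
\end{theorem}

\begin{IEEEproof}
Let $\phi_n$ be the mapping above for the pair $(P_{X_n},P_{Y_n})$. It does not depend on $\gamma$, and Proposition~\ref{prop:upper} gives $\limsup_n d(Y_n,\phi_n(X_n))\le2e^{-\gamma}$ for every $\gamma>0$.
\end{IEEEproof}

\subsection{Source Simulation: Necessary Condition}

A mapping cannot split a coin symbol. If the heavy coin symbols carry more mass than the heavy target symbols can absorb, then the surplus must overfill light target symbols. The next bound quantifies this.

\begin{proposition}
\label{prop:lower}
For every mapping $\phi$, every $\epsilon\in(0,1)$ and every $\delta\in[0,1-\epsilon)$,
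\[
d(Y,\phi(X))\ge2\epsilon\bigl(1-e^{c_P(\delta+\epsilon)-c_Q(\delta)}\bigr).
\]
\end{proposition}

\begin{IEEEproof}
Put $u=e^{-c_P(\delta+\epsilon)}$, $v=e^{-c_Q(\delta)}$ and $\rho=v/u$. The claimed bound is $2\epsilon(1-\rho)$, so we may assume $\rho<1$. Let $R$ be the pmf of $\phi(X)$, and let
\[
S=\{y:R(y)\ge u\},\qquad B=\{y:Q(y)>v\}.
\]
Since $R(\phi(x))\ge P(x)$, every $x$ with $P(x)\ge u$ is mapped into $S$. Thus \eqref{eq:quantile} gives $R(S)\ge\delta+\epsilon$ and $Q(B)\le\delta$. For every $y\in S$,
\begin{equation}
\bigl(R(y)-Q(y)\bigr)^+\ge(1-\rho)\bigl(R(y)-Q(y)\mathbf{1}_B(y)\bigr).
\label{eq:pointwise}
\end{equation}
For $y\in B$ this holds because $0<1-\rho<1$, and for $y\notin B$ it holds because $Q(y)\le v\le\rho R(y)$. Summing over $S$ and using \eqref{eq:d},
\[
\tfrac12 d(Q,R)\ge(1-\rho)\bigl(R(S)-Q(B)\bigr)\ge(1-\rho)\epsilon .
\]
\end{IEEEproof}

\begin{theorem}
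If $\bX$ is an approximating source for $\bY$, then \eqref{eq:S2} holds.
\end{theorem}

\begin{IEEEproof}
Suppose that $d_n=d(Y_n,\phi_n(X_n))\to0$, and fix $\epsilon\in(0,1)$. Once $d_n<2\epsilon$, Proposition~\ref{prop:lower} gives
\[
\inf_{0\le\delta<1-\epsilon}\{c_n^x(\delta+\epsilon)-c_n^y(\delta)\}\ge\log\Bigl(1-\frac{d_n}{2\epsilon}\Bigr),
\]
and the right side tends to $0$.
\end{IEEEproof}

\subsection{Source Simulation: Comparison with Earlier Proofs}

The idea of laying both distributions on the unit interval is classical. So is the observation that only coin intervals which straddle a target boundary cause trouble. Both underlie the interval algorithm of Han and Hoshi \cite{hanhoshi}. Watanabe and Han \cite[Section~III]{wh} count the straddling intervals using one fixed threshold for the coin and one for the target. Their bound is effective when the two spectra are separated, whereas \eqref{eq:S1} allows them to overlap. The later work closest to Proposition~\ref{prop:upper} is that of Yu and Tan \cite[Section~I-E]{yt}. For a right-endpoint version of $\phi$ on finite alphabets, they bound the simulated mass of each target symbol in terms of a neighboring coin mass, and they apply this to i.i.d.\ sources under R\'enyi divergences.

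The proof in \cite{aw} likewise estimates $|Q(y)-R(y)|$ symbol by symbol. One coin interval can cover many target intervals, so the exceptional sets charged to different symbols may overlap, and much of that proof is spent on keeping them apart. Proposition~\ref{prop:upper} instead bounds a single subset of $[0,1)$, namely the set of values of $U$ at which the mapping errs. Each point of $\cE$ is then counted once, and the remaining lengths $e^{-\gamma}Q(y)$ sum to $e^{-\gamma}$ on any countable alphabet. The argument does not even use the ordering of the intervals.

In the converse, the inequality $R(\phi(x))\ge P(x)$ is the standard starting point; see \cite[Section~2.1]{han}, \cite[Lemma~III.5]{aw} and, for exact simulation, \cite[Theorem~1]{sy}. The proof in \cite{aw} uses it to compare the spectra of $P$ and $R$. It then compares the spectra of $R$ and $Q$ in L\'evy distance, removes an additive slack, and inverts the distribution functions. Inequality \eqref{eq:pointwise} replaces those last three steps. It also yields a bound for each fixed $n$, which is what shortens the channel converse below.

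\section{Channel Simulation}
\label{sec:channel}

Given $X_n=x$, simulating the channel means simulating the target $W_n(\cdot|x)$ from the coin $P_{Z_n|X_n}(\cdot|x)$ by the mapping $\varphi_n(x,\cdot)$. For $x$ of positive probability, let $D_n(x)$ be the variational distance incurred in this source simulation problem. By \eqref{eq:d},
\begin{equation}
d\bigl((X_n,Y_n),(X_n,\varphi_n(X_n,Z_n))\bigr)=\E[D_n(X_n)].
\label{eq:average}
\end{equation}

\begin{theorem}
If \eqref{eq:C1} holds for every $\gamma$, then $\bZ$ is an approximating source for $\bW$ given $\bX$.
\end{theorem}

\begin{IEEEproof}
For each $x$, let $\varphi_n(x,\cdot)$ be the mapping of Proposition~\ref{prop:upper}. Averaging that proposition over $X_n$ and using \eqref{eq:C1}, we get $\limsup_n\E[D_n(X_n)]\le2e^{-\gamma}$ for every $\gamma>0$. Hence \eqref{eq:average} tends to $0$.
\end{IEEEproof}

\begin{theorem}
If $\bZ$ is an approximating source for $\bW$ given $\bX$, then \eqref{eq:C2} holds for all $\epsilon\in(0,1)$ and $\gamma>0$.
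\end{theorem}

\begin{IEEEproof}
Choose $\varphi_n$ so that \eqref{eq:average} tends to $0$. Let $\cF_n(x)\subset[0,1)$ be the set of $\delta$ appearing in \eqref{eq:C2} when $X_n=x$. If $\cF_n(x)$ is nonempty, then Proposition~\ref{prop:lower}, applied at any of its points, gives $D_n(x)\ge2\epsilon(1-e^{-\gamma})$. By Markov's inequality,
\[
\E[\mu(\cF_n(X_n))]\le\Pr\{\cF_n(X_n)\ne\emptyset\}\le\frac{\E[D_n(X_n)]}{2\epsilon(1-e^{-\gamma})}\longrightarrow0 .
\]
\end{IEEEproof}

\begin{remark}
The proof shows that $\cF_n(X_n)$ is empty with probability tending to one. For a deterministic input, this statement is \eqref{eq:S2}. Thus the source and channel converses, which \cite{aw} states in different forms, are two cases of one statement.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

The four conditions of Altu\u{g} and Wagner follow, under their original hypotheses, from Propositions~\ref{prop:upper} and~\ref{prop:lower}. The source conditions are obtained by letting $n$ grow in these two inequalities, and the channel conditions by first averaging them over the input. Both inequalities are explicit, so they also bound the simulation error at every finite $n$.

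\begin{thebibliography}{99}

\bibitem{vonneumann}
J.~von Neumann, ``Various techniques used in connection with random digits,'' \emph{Nat. Bur. Standards Appl. Math. Ser.}, vol.~12, pp.~36--38, 1951.

\bibitem{elias}
P.~Elias, ``The efficient construction of an unbiased random sequence,'' \emph{Ann. Math. Statist.}, vol.~43, pp.~865--870, 1972.

\bibitem{knuthyao}
D.~E. Knuth and A.~C. Yao, ``The complexity of nonuniform random number generation,'' in \emph{Algorithms and Complexity: New Directions and Recent Results}. Academic Press, 1976, pp.~357--428.

\bibitem{hanverdu}
T.~S. Han and S.~Verd\'u, ``Approximation theory of output statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~3, pp.~752--772, 1993.

\bibitem{han}
T.~S. Han, \emph{Information-Spectrum Methods in Information Theory}. Springer, 2003.

\bibitem{vembu}
S.~Vembu and S.~Verd\'u, ``Generating random bits from an arbitrary source: Fundamental limits,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, no.~5, pp.~1322--1332, 1995.

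\bibitem{sv94}
Y.~Steinberg and S.~Verd\'u, ``Channel simulation and coding with side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~3, pp.~634--646, 1994.

\bibitem{sv96}
Y.~Steinberg and S.~Verd\'u, ``Simulation of random processes and rate-distortion theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~1, pp.~63--86, 1996.

\bibitem{nm}
H.~Nagaoka and S.~Miyake, ``Approximation of stochastic processes and information spectra,'' in \emph{Proc. 19th Symp. Information Theory and Its Applications}, 1996.

\bibitem{aw}
Y.~Altu\u{g} and A.~B. Wagner, ``Source and channel simulation using arbitrary randomness,'' arXiv:0908.2141, 2009. Journal version: \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~3, 2012.

\bibitem{hanhoshi}
T.~S. Han and M.~Hoshi, ``Interval algorithm for random number generation,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~2, pp.~599--611, 1997.

\bibitem{wh}
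S.~Watanabe and T.~S. Han, ``Interval algorithm for random number generation: Information spectrum approach,'' arXiv:1904.09782, 2019.

\bibitem{yt}
L.~Yu and V.~Y.~F. Tan, ``Simulation of random variables under R\'enyi divergence measures of all orders,'' arXiv:1805.12451, 2018.

\bibitem{sy}
Y.~Y. Shkel and A.~K. Yadav, ``Information spectrum converse for minimum entropy couplings and functional representations,'' arXiv:2305.05745, 2023.

\end{thebibliography}

\end{document}
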